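# A short self-contained proof that $n^{\log^c n}$ has a Bernoulli Furstenberg system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $0<c<1/2$ and $G(x)=x^{\log^c x}$. Ferré Moragues and Koutsogiannis proved that $e(G(n))$ and $e(\alpha\lfloor G(n)\rfloor)$, $\alpha\notin\mathbb Z$, have unique Furstenberg systems, and that these are Bernoulli. Their proof rests on derivative bounds of Brüdern and Perelli and on Karatsuba's exponential sum theorem, hence on Vinogradov's mean value theorem. We give a short proof, for the full range of $c$ and $\alpha$, that quotes none of these results.

## 1. Introduction

Fix $0<c<1/2$. Put $G(x)=\exp(\log^{1+c}x)$ for $x\ge1$ and $G(x)=0$ for $x<1$. Write $e(t)=e^{2\pi it}$, and let $\sigma$ be the shift on $(\mathbb S^1)^{\mathbb Z}$. A sequence $a\in(\mathbb S^1)^{\mathbb Z}$ has a *unique Furstenberg system* if the measures $\frac1N\sum_{n=1}^N\delta_{\sigma^na}$ converge weak\*. The system is *Bernoulli* if the limit is a product measure $\nu^{\otimes\mathbb Z}$.

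**Theorem 1** ([FK, Theorem 1.1]). *Let $\alpha\in\mathbb R\setminus\mathbb Z$. The sequences $a(n)=e(G(n))$ and $b(n)=e(\alpha\lfloor G(n)\rfloor)$ have unique Furstenberg systems, and both are Bernoulli. For $a$, the measure $\nu$ is Haar measure on $\mathbb S^1$. For $b$, it is Haar measure on the closed subgroup $\Gamma$ generated by $e(\alpha)$.*

We deduce this from the following estimate, which also contains [FK, Theorem 1.4].

**Theorem 2.** *There is $\kappa=\kappa(c)>0$ with the following property. Let $h_1,\dots,h_r$ be distinct integers, let $\beta\in\mathbb R^r\setminus\{0\}$, and put $F(x)=\sum_i\beta_iG(x+h_i)$. Then*
$$\frac1N\sum_{n=1}^N e(F(n))=O\big(\exp(-\kappa\log^{1-2c}N)\big).$$

### Previous work

Karatsuba [K1] proved that $G(n)$ is equidistributed modulo 1, using a general exponential sum theorem. Brüdern and Perelli [BP] used that theorem to bound $\sum e(\alpha G(n))$ uniformly in a wide range of $\alpha$.

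To my knowledge, the only previous proof of Theorem 1 is that of [FK]. It has four stages.

1. It quotes upper and lower bounds for the derivatives of $G$ from [BP].
2. It obtains such bounds for $F$, using finite differences for the lower bound and a contour integral for the upper bound.
3. It applies Karatsuba's theorem on dyadic intervals. This gives the saving in Theorem 2, together with a uniformity in a scalar multiplier that Theorem 1 does not need.
4. It removes the integer parts in three cases, according to which coefficients are rational.

The hardest step is inside Karatsuba's theorem, which needs Vinogradov's mean value theorem with explicit dependence on the degree. The recent work [DMW] on ergodic averages along $\lfloor G(n)\rfloor$ relies on the same input.

### What is new

The contribution is a simpler proof, which includes the hard step.

- **A mean value bound from one prime (Lemma 4).** We are free to choose the length of the auxiliary sums, so we take it to be a prime power $p^m$. In degree $k$ we can also afford to lose a factor $p^{O(k)}$ for each base-$p$ digit. With these two observations, the bound we need follows by a short induction on $m$. The prime never changes, and there are no rounding errors or constants to track.
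- **One formula for all the derivatives (Lemma 3).** It replaces stages 1 and 2, including the two lemmas quoted from [BP].
- **No dyadic decomposition and no rationality cases.**

Beyond calculus and elementary Fourier analysis, we use only Cauchy's estimates, Hölder's inequality, the Vandermonde determinant, Bertrand's postulate and Weyl's criterion.

The underlying ideas are classical. Lemma 5 and the shift $n\mapsto n+xy$ are the bilinear method of Vinogradov and Korobov; see [IK, §8.5]. Lemma 4 is a stripped-down form of the $p$-adic argument of Linnik [L] and Karatsuba [K2]. Its dichotomy is the broad–narrow device of Bourgain and Guth [BG]. That device was combined with Karatsuba's argument in [C+], over a fixed $p$-adic field and in fixed degree. Approximating a function of the fractional parts by trigonometric polynomials, as in Section 6, is also standard.

**Notation.** The symbol $\mathbb E$ denotes an average or an expectation, and $\mathbb E_{x<X}$ is the average over the integers $0\le x<X$. Implied constants and $o(\cdot)$ terms may depend on $c$, $\beta$ and the $h_i$, and are uniform in everything else.

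## 2. The derivatives

**Lemma 3.** *Let $F$ be as in Theorem 2. There is an integer $\tau\ge0$ such that, as $x\to\infty$,*
$$|F^{(j)}(x)|=G(x)\,x^{-j-\tau+o(1)}\qquad\text{uniformly for }0\le j\le(1+c/3)\log^cx.$$

*Proof.* Put $t=\log x$ and $\lambda=(1+c)t^c$. We first show that
$$G^{(j)}(x)=G(x)\,x^{-j+o(1)}\qquad\text{for }0\le j\le(1+c/2)t^c.\tag{1}$$
Write $G(xe^u)=G(x)e^{\lambda u}\psi(u)$, where
$$\psi(u)=\exp\big((t+u)^{1+c}-t^{1+c}-\lambda u\big)=1+\sum_{l\ge1}\psi_lu^l .$$
On the complex disc $|u|\le6/c$ the exponent is $O(t^{c-1})$, so $\psi=1+o(1)$ there. By Cauchy's estimates, $|\psi_l|\le o(1)\,(c/6)^l$.

Let $Q(z)=z(z-1)\cdots(z-j+1)$. For $y=xe^u$ we have $y^j(d/dy)^j=Q(d/du)$. The value of $Q(d/du)(u^le^{\lambda u})$ at $u=0$ is $Q^{(l)}(\lambda)$, as one sees by differentiating the case $l=0$ with respect to $\lambda$. Hence
$$\frac{x^jG^{(j)}(x)}{G(x)}=Q(\lambda)+\sum_{l=1}^j\psi_l\,Q^{(l)}(\lambda).$$
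Each of the $j$ factors of $Q(\lambda)$ is at least $ct^c/2\ge cj/3$. So the product rule gives $0\le Q^{(l)}(\lambda)\le(3/c)^lQ(\lambda)$, and the right side is $(1+o(1))Q(\lambda)$. Since $1\le Q(\lambda)\le\lambda^\lambda=x^{o(1)}$, this proves (1).

The $h_i$ are distinct and $\beta\ne0$. By the Vandermonde determinant, there is therefore a least $\tau\ge0$ with $M:=\sum_i\beta_ih_i^\tau\ne0$. With $h=\max_i|h_i|$, Taylor's theorem gives
$$F^{(j)}(x)=\frac{M}{\tau!}\,G^{(j+\tau)}(x)+O\Big(\max_{|y-x|\le h}|G^{(j+\tau+1)}(y)|\Big).$$
Here $G(y)\sim G(x)$ and $y^j\sim x^j$. So by (1) the error is at most $x^{-1+o(1)}$ times the size of the main term, and the lemma follows. ∎

## 3. A mean value bound

Let $k\ge2$, let $p\ge k^2$ be prime, and write $\gamma(x)=(x,x^2,\dots,x^k)$. For $m\ge k$ define
$$S_m(\xi)=\mathbb E_{x<p^m}\,e(\xi\cdot\gamma(x)),\qquad U_m=\sum_{l=1}^{km}\big(\gamma(z_l)-\gamma(w_l)\big),$$
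where $\xi\in\mathbb R^k$ and the $z_l,w_l$ are independent and uniform in $\{0,\dots,p^m-1\}$. Then
$$|S_m(\xi)|^{2km}=\mathbb E\,e(\xi\cdot U_m).\tag{2}$$
By Fourier inversion, for every $u\in\mathbb Z^k$,
$$\mathbb P(U_m=u)\le I_m:=\int_{[0,1]^k}|S_m|^{2km}=\mathbb P(U_m=0).\tag{3}$$

**Lemma 4.** *For all $m\ge k$ we have $I_m\le p^{-(m-k)(k^2/2-5k)}$.*

*Proof.* Since $I_k\le1$, it suffices to show that $I_{m+1}\le p^{5k-k^2/2}I_m$. Put $s=km\ge k^2$, and split $S_{m+1}$ according to the last base-$p$ digit:
$$S_{m+1}=\mathbb E_{d<p}\,T_d,\qquad T_d(\xi)=\mathbb E_{z<p^m}\,e(\xi\cdot\gamma(d+pz)).$$

Fix $\xi$ and let $T=\max_d|T_d|\le1$. If fewer than $k$ of the $|T_d|$ exceed $T/p$, then $|S_{m+1}|\le kT/p\le T/\sqrt p$. Otherwise there are distinct digits $d_1,\dots,d_k$ with $|S_{m+1}|\le T\le p|T_{d_i}|$ for each $i$. In both cases
$$|S_{m+1}|^{2s+2k}\le\sum_{d}|T_d|^{2s}\Big(p^{-k^2}+p^{2k}\sum_{d_1,\dots,d_k\text{ distinct}}|T_{d_1}\cdots T_{d_k}|^2\Big).\tag{4}$$
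We claim that, for any digit $d$ and any distinct digits $d_1,\dots,d_k$,
$$\int|T_d|^{2s}=I_m,\qquad\int|T_d|^{2s}|T_{d_1}\cdots T_{d_k}|^2\le p^{-k(k-1)/2}I_m.\tag{5}$$
Given (5), integrating (4) finishes the proof:
$$I_{m+1}\le p\big(p^{-k^2}+p^{3k-k(k-1)/2}\big)I_m\le p^{5k-k^2/2}I_m.$$

To prove (5), consider an equation $\sum\gamma(u_i)=\sum\gamma(v_i)$ with equally many terms on each side. It says that $\sum P(u_i)=\sum P(v_i)$ for every polynomial $P$ of degree at most $k$. So it is unaffected when one invertible affine map is applied to all the variables. By orthogonality, this gives the first part of (5).

Similarly, after subtracting $d$ from all the variables, the second integral in (5) is the probability that
$$\sum_{i=1}^k(x_i^j-y_i^j)=p^j\,(U_m)_j\qquad(1\le j\le k).$$
Here $x_i,y_i$ are uniform in $\{d_i-d+pz:0\le z<p^m\}$, independent of each other and of $U_m$. Given $x$ and $y$, this event has probability at most $I_m$ by (3), and it is impossible unless
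$$\sum_ix_i^j\equiv\sum_iy_i^j\pmod{p^j}\qquad(1\le j\le k).\tag{6}$$
It remains to show that, for fixed $y$, condition (6) has probability at most $p^{-k(k-1)/2}$.

The tuple $x\bmod p^k$ is uniform on $p^{k(k-1)}$ values. Condition (6) allows $\prod_jp^{k-j}=p^{k(k-1)/2}$ values of $\sum_i\gamma(x_i)\bmod p^k$. So it suffices to show that this sum determines $x\bmod p^k$.

Suppose that $x$ and $\tilde x$ give the same sum modulo $p^k$. Then $W(x-\tilde x)\equiv0\pmod{p^k}$, where
$$W_{ji}=x_i^{j-1}+x_i^{j-2}\tilde x_i+\dots+\tilde x_i^{j-1}\equiv j\,(d_i-d)^{j-1}\pmod p.$$
We have $\det W\equiv k!\prod_{i<i'}(d_{i'}-d_i)\not\equiv0\pmod p$. Hence $W$ is invertible modulo $p^k$, and $x\equiv\tilde x\pmod{p^k}$. ∎

## 4. A bilinear inequality

Keep the notation of Section 3, and put $X=p^m$, $s=km$ and $H_j=sX^j$. The vector $U_m$ lies in the box
$$\Omega=\{u\in\mathbb Z^k:|u_j|\le H_j\text{ for all }j\}.$$
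Put $\rho=I_m|\Omega|$. By (3),
$$\mathbb E\,f(U_m)\le\rho\;\mathbb E_{u\in\Omega}f(u)\qquad\text{for every }f\ge0.\tag{7}$$

**Lemma 5.** *For $\omega\in\mathbb R^k$ let*
$$B=\mathbb E_{x,y<X}\;e\Big(\sum_{j=1}^k\omega_jx^jy^j\Big),\qquad D_j=\mathbb E_{|v|\le H_j}\big|\mathbb E_{|u|\le H_j}\,e(\omega_juv)\big|\le1,$$
*where all averages are over integers. Then $|B|^{4s^2}\le\rho^2D_1\cdots D_k$. Moreover,*
$$D_j\le\frac{1+\log H_j}{|\omega_j|H_j^2}\qquad\text{if }0<|\omega_j|H_j\le\tfrac12.\tag{8}$$

*Proof.* Write $S=S_m$ and $U=U_m$, and let $\omega u$ denote the coordinatewise product of two vectors. By Hölder's inequality and (2),
$$|B|^{2s}\le\mathbb E_{y<X}|S(\omega\gamma(y))|^{2s}=\mathbb E_{y<X}\,\mathbb E\,e(\omega U\cdot\gamma(y))=\mathbb E\,S(\omega U).$$
Now apply, in turn, Hölder's inequality, (7), (2) and (7):
$$|B|^{4s^2}\le\mathbb E|S(\omega U)|^{2s}\le\rho\,\mathbb E_{u\in\Omega}|S(\omega u)|^{2s}=\rho\,\mathbb E\,\mathbb E_{u\in\Omega}\,e(\omega u\cdot U)\le\rho^2\,\mathbb E_{v\in\Omega}\big|\mathbb E_{u\in\Omega}\,e(\omega u\cdot v)\big|.$$
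The last average equals $D_1\cdots D_k$.

For (8), note that $|\omega_jv|\le1/2$. So for $v\ne0$ the geometric sum over $u$ has modulus at most $1/(2|\omega_jv|)$. Hence
$$4H_j^2D_j\le 2H_j+1+\frac{1+\log H_j}{|\omega_j|}\le\frac{3+\log H_j}{|\omega_j|},$$
which implies (8). ∎

## 5. Proof of Theorem 2

We approximate $F(n+xy)$ by a Taylor polynomial of degree $k\asymp\log^cN$. Lemma 3 will show that a fixed proportion of the $D_j$ are small, and Lemma 4 that the factor $\rho^2$ does not cancel this gain.

**Parameters.** Let $N$ be large, and put
$$\eta=\frac c{20}<\frac1{40},\qquad A=\Big\lceil\frac8\eta\Big\rceil,\qquad k=\Big\lfloor\frac{\log^cN}{1-5\eta}\Big\rfloor,\qquad m=Ak.$$
By Bertrand's postulate there is a prime $p$ with $N^{2\eta/m}<p\le2N^{2\eta/m}$. Since $\log p\gg\log^{1-c}N$, we have $p\ge k^2$. In the notation of Section 4,
$$s=Ak^2,\qquad X=N^{2\eta+o(1)},\qquad H_j=N^{2\eta j+o(k)},\qquad|\Omega|=N^{\eta k^2+o(k^2)}.$$
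Lemma 4 gives $I_m\le X^{-(1-1/A)(k^2/2-5k)}$. Therefore
$$\rho\le N^{\eta k^2/A+o(k^2)}\le N^{\eta^2k^2/8+o(k^2)}.\tag{9}$$

**Taylor expansion.** Let $N^{1-1/k}\le t\le2N$ and $0\le j\le k+1$. Then $\log t\sim\log N$ and $j!=N^{o(1)}$. Since $1/(1-5\eta)<1+c/3$, Lemma 3 applies and gives
$$\frac{|F^{(j)}(t)|}{j!}=N^{(1-5\eta)k-j+o(k)}.\tag{10}$$
Fix an integer $n\in[N^{1-1/k},N]$ and put $\omega_j=F^{(j)}(n)/j!$. For $0\le x,y<X$ we have
$$F(n+xy)=F(n)+\sum_{j=1}^k\omega_jx^jy^j+O(1/N),\tag{11}$$
because by (10) the remainder is at most $N^{-5\eta k+o(k)}X^{2k+2}=N^{-\eta k+o(k)}$.

**The saving.** Consider the $\eta k+O(1)$ indices $j$ with $(1-3\eta)k\le j\le(1-2\eta)k$. For these, (10) gives
$$|\omega_j|H_j=N^{(1-5\eta)k-(1-2\eta)j+o(k)}\le N^{-6\eta^2k+o(k)},$$
$$|\omega_j|H_j^2=N^{(1-5\eta)k-(1-4\eta)j+o(k)}\ge N^{(\eta-8\eta^2)k+o(k)}.$$
So (8) applies and gives $D_j\le N^{-\eta k/2}$. For the other indices we use $D_j\le1$. By Lemma 5 and (9),
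$$|B|^{4s^2}\le N^{\eta^2k^2/4-\eta^2k^2/2+o(k^2)}\le N^{-\eta^2k^2/5}.$$
Since $s=Ak^2$ and $k\le2\log^cN$, it follows that, uniformly in $n$,
$$|B|\le\exp(-\kappa\log^{1-2c}N),\qquad\kappa=\frac{\eta^2}{80A^2}.\tag{12}$$

**Averaging.** Replacing $n$ by $n+xy$ changes $\sum_{n=1}^Ne(F(n))$ by at most $2X^2$. Averaging over $x,y<X$ and discarding the terms with $n<N^{1-1/k}$ gives
$$\Big|\frac1N\sum_{n=1}^Ne(F(n))\Big|\le\max_{N^{1-1/k}\le n\le N}\big|\mathbb E_{x,y<X}\,e(F(n+xy))\big|+N^{-1/k}+\frac{2X^2}N.$$
By (11) and (12), the maximum is $O(\exp(-\kappa\log^{1-2c}N))$. The other two terms are smaller than this bound. ∎

## 6. Proof of Theorem 1

Fix distinct integers $h_1,\dots,h_r$ and put $g_n=(G(n+h_1),\dots,G(n+h_r))$. Since $c<1/2$, Theorem 2 gives
$$\mathbb E_{1\le n\le N}\,e(\beta\cdot g_n)\to0\qquad\text{for all }\beta\in\mathbb R^r\setminus\{0\}.\tag{13}$$
In particular, $(g_n)$ is equidistributed modulo $\mathbb Z^r$, by Weyl's criterion.

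Take integer and fractional parts coordinatewise. We claim that
$$\mathbb E_{1\le n\le N}\,e(\beta\cdot\lfloor g_n\rfloor)\to0\qquad\text{for all }\beta\in\mathbb R^r\setminus\mathbb Z^r.\tag{14}$$
Indeed, $e(\beta\cdot\lfloor g_n\rfloor)=e(\beta\cdot g_n)\phi(g_n)$, where $\phi(y)=e(-\beta\cdot\{y\})$ is $\mathbb Z^r$-periodic and Riemann integrable. Let $P$ be any $\mathbb Z^r$-periodic trigonometric polynomial. Since $\beta+l\ne0$ for all $l\in\mathbb Z^r$, (13) shows that the averages of $e(\beta\cdot g_n)P(g_n)$ tend to $0$. By equidistribution,
$$\limsup_{N\to\infty}\big|\mathbb E_{1\le n\le N}\,e(\beta\cdot\lfloor g_n\rfloor)\big|\le\lim_{N\to\infty}\mathbb E_{1\le n\le N}|\phi(g_n)-P(g_n)|=\int_{[0,1]^r}|\phi-P|.$$
The right side can be made arbitrarily small, which proves (14).

The orbits of $a$ and $b$ lie in the compact groups $(\mathbb S^1)^{\mathbb Z}$ and $\Gamma^{\mathbb Z}$, respectively. Every character of either group has the form $\chi(z)=\prod_iz_{h_i}^{l_i}$, with distinct $h_i$ and $l\in\mathbb Z^r$.

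- If $\chi$ is nontrivial on $(\mathbb S^1)^{\mathbb Z}$, then $l\ne0$. The averages of $\chi(\sigma^na)=e(l\cdot g_n)$ tend to $0$ by (13).
- If $\chi$ is nontrivial on $\Gamma^{\mathbb Z}$, then $\alpha l\notin\mathbb Z^r$. The averages of $\chi(\sigma^nb)=e(\alpha l\cdot\lfloor g_n\rfloor)$ tend to $0$ by (14).

By Weyl's criterion on these groups, the measures $\frac1N\sum_{n=1}^N\delta_{\sigma^na}$ and $\frac1N\sum_{n=1}^N\delta_{\sigma^nb}$ converge to the Haar measures of $(\mathbb S^1)^{\mathbb Z}$ and $\Gamma^{\mathbb Z}$. These are the product measures in Theorem 1. ∎
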